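# A short proof of the Fredholm theorem for elliptic problems with rough boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anop, Denk and Murach proved that a regular elliptic boundary problem is Fredholm in generalized Sobolev spaces with boundary data of arbitrarily low regularity. We derive their theorem, under weaker hypotheses, directly from the classical theory in Sobolev spaces of large integer order. The only boundary estimates needed in negative order are two inequalities for smooth functions at one negative integer, and each follows from one application of Green's formula. We use no Roitberg spaces, no earlier solvability theorem for rough data, and no interpolation of graph spaces or of Fredholm operators.

## 1. The theorem

**The problem.** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Let $\mathcal A=(A,B)$, with $B=(B_1,\dots,B_q)$, be a regular elliptic problem with $C^\infty$ coefficients. Thus $A$ is properly elliptic of order $2q$ on $\overline\Omega$, and $B$ is a normal system of orders $m_j\le 2q-1$ satisfying the Lopatinskii condition. Put $m=\max_j m_j$.

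Write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the inner products of $L_2(\Omega)$ and $L_2(\Gamma)^q$, and for their continuous extensions. Green's formula reads

$$
(Au,v)+(Bu,C^+v)_\Gamma=(u,A^+v)+(Cu,B^+v)_\Gamma,\qquad u,v\in H^{2q}(\Omega). \tag{1}
$$

Here $A^+$ is the formal adjoint of $A$, and $B^+,C,C^+$ are normal systems with $m_j+\operatorname{ord}C_j^+=\operatorname{ord}C_j+\operatorname{ord}B_j^+=2q-1$. Let $N$ and $N^+$ be the kernels of $(A,B)$ and $(A^+,B^+)$ in $C^\infty(\overline\Omega)$.

**The spaces.** The symbol $\lesssim$ denotes an inequality up to a constant factor. The class OR consists of the Borel functions $\alpha:[1,\infty)\to(0,\infty)$ such that, for some real $a$ and $b$,

$$
\tau^a\lesssim\frac{\alpha(\tau t)}{\alpha(t)}\lesssim\tau^b\qquad(t,\tau\ge1).
$$

The supremum of such $a$ is $\sigma_0(\alpha)$, and the infimum of such $b$ is $\sigma_1(\alpha)$.

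The space $H^\alpha(\mathbb R^n)$ has the norm $\|\alpha(\langle\xi\rangle)\widehat w\|_{L_2}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The space $H^\alpha(\Omega)$ consists of the restrictions to $\Omega$ and has the quotient norm $\|\cdot\|_\alpha$. The norm of $h$ in $H^\alpha(\Gamma)$ is that of the vector $((\chi_ih)\circ\pi_i)_i$ in $\bigoplus_iH^\alpha(\mathbb R^{n-1})$. Here $\pi_i:\mathbb R^{n-1}\to\Gamma_i$ is a finite atlas and $(\chi_i)$ is a subordinate partition of unity.

Put $\rho(t)=t$. A real index $s$ stands for the weight $\rho^s$, which gives the usual Sobolev spaces. For $\alpha,\eta\in\mathrm{OR}$ define

$$
Y^\alpha=\bigoplus_{j=1}^qH^{\alpha\rho^{-m_j-1/2}}(\Gamma),\qquad
X=\{u\in H^\alpha(\Omega):Au\in H^\eta(\Omega)\}.
$$

We denote the norm of $Y^\alpha$ by $|\cdot|_\alpha$ and put $\|u\|_X^2=\|u\|_\alpha^2+\|Au\|_\eta^2$. The space $X$ is complete because $A$ is continuous on distributions.

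**Theorem.** *Let $\alpha,\eta\in\mathrm{OR}$ and $\beta=\eta\rho^{2q}$. Assume that*

$$
\alpha\lesssim\beta\qquad\text{and}\qquad\sigma_0(\beta)>m+\tfrac12. \tag{2}
$$

*Then $C^\infty(\overline\Omega)$ is dense in $X$, and $\mathcal A$ extends uniquely from $C^\infty(\overline\Omega)$ to a bounded operator*

$$
\mathcal A:X\to H^\eta(\Omega)\oplus Y^\alpha .
$$

*This operator is Fredholm, with kernel $N$ and index $\dim N-\dim N^+$. Its range consists of all $(f,g)$ such that*

$$
(f,v)+(g,C^+v)_\Gamma=0\qquad\text{for every }v\in N^+. \tag{3}
$$

The existence of the continuous extension of $f\mapsto(f,v)$ to $H^\eta(\Omega)$, for $v\in N^+$, is part of the assertion.

**This contains the main theorem of Anop, Denk and Murach** [ADM, Theorem 4.2]. They take $\alpha=\varphi\rho^{2q}$ with $\varphi\in\mathrm{OR}$ and $\sigma_0(\varphi)\le-1/2$. They build $\eta$ from numbers $s_0<\sigma_0(\varphi)$, $s_1>\sigma_1(\varphi)$ and $\lambda>-1/2$. Since $m\le2q-1$, condition (2) follows once we know that $\varphi\lesssim\eta$ and $\sigma_0(\eta)\ge\lambda$.

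- If $\sigma_1(\varphi)<-1/2$, they take $\eta=\rho^\lambda$, and both properties are clear.
- Otherwise they require $\lambda\le s_1$ and take $\eta(t)=t^{(1-\theta)s_1}\varphi(t^\theta)$, where $\theta=(s_1-\lambda)/(s_1-s_0)\in[0,1)$. Then $\varphi(t)/\varphi(t^\theta)\lesssim t^{(1-\theta)s_1}$ and $\eta(\tau t)/\eta(t)\gtrsim\tau^{(1-\theta)s_1+\theta s_0}=\tau^\lambda$, as required.

## 2. Earlier proofs, and what is new

For power weights, theorems of this type go back to Lions and Magenes [LM]. Murach [Mu] extended them using Roitberg's theory of modified Sobolev spaces [Ro]; see also [MM1, §4.4]. The case $\alpha=\beta$, $\sigma_0(\eta)>-1/2$ is due to Anop and Murach [AM].

The proof in [ADM], which is the only one I know of that theorem in its full generality, has four layers:

1. Roitberg's solvability theory in all real orders.
2. The deduction from it of the theorem for non-exceptional power weights.
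3. An interpolation theorem for the graph spaces $X$, which uses an auxiliary Dirichlet problem for $A^pA^{p+}+I$.
4. An interpolation theorem for Fredholm operators, applied once for the exceptional half-integers and once for each of the two cases above.

The later work of Chepurukhina and Murach [CM] on Besov and Triebel–Lizorkin spaces also interpolates graph spaces and Fredholm operators. For $Au=0$ and power weights there is a different route through the Calderón projector [Se], [G, Chapter 11].

**What is new** is a proof that needs none of these four layers and no pseudodifferential boundary calculus. Let $P$ be an interior right parametrix of $A$, and let $K$ be the classical solution operator for boundary data. We reduce the theorem to the boundedness of

$$
B(I-PA):H^\alpha(\Omega)\to Y^\alpha\qquad\text{and}\qquad K:Y^\alpha\to H^\alpha(\Omega).
$$

Neither operator involves $\eta$ or a graph space. It therefore suffices to estimate them on smooth functions in the orders $k$ and $-k$, for one large integer $k$. Order $k$ is classical, and order $-k$ follows from Lemma 2 below. The explicit formula (10) then inverts $\mathcal A$ up to finite rank. No exceptional orders or case distinctions occur, and the special formula for $\eta$ is replaced by (2).

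The individual devices are known. The test function in Lemma 2(a) goes back to Seeley [Se]; compare [G, §11.1]. Lemma 2(b) is the transposition argument of Lions and Magenes. The splitting (7) comes from [LM, Chapter 1, §14.3], and it is used to prove density in [CM, Theorem 2.2]. Lemma 1 follows from results of Mikhailets and Murach [MM1, MM2]. We prove all of these here.

## 3. Standard facts used

"Smooth" means $C^\infty$ on $\overline\Omega$ or on $\Gamma$. Smooth elements are dense in each $H^\alpha(\Omega)$ and $Y^\alpha$. If $\alpha\lesssim\beta$, then $H^\beta\subset H^\alpha$ continuously. In particular, $H^b\subset H^\alpha\subset H^a$ whenever $a<\sigma_0(\alpha)$ and $b>\sigma_1(\alpha)$.

Beyond this we use four facts, all about ordinary Sobolev spaces.

**(F1) Duality and extension.** The space $H^{-s}(\Gamma)$ is dual to $H^s(\Gamma)$. For integers $k\ge0$, the space $H^{-k}(\Omega)$ is dual to $H_0^k(\Omega)$. Also $\bigcap_sH^s(\Omega)=C^\infty(\overline\Omega)$. See [LM, Chapter 1]. There is a linear extension operator $E$ that is bounded from $H^s(\Omega)$ to $H^s(\mathbb R^n)$ for all real $s$ [Ry].

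**(F2) Traces.** We have $|Bu|_s\lesssim\|u\|_s$ for $s>m+1/2$. Let $\gamma_iv=\partial_\nu^iv|_\Gamma$ be the normal derivatives. Boundary operators $F_0,\dots,F_{l-1}$ form a *Dirichlet system* if $F_i$ has order $i$ and its coefficient of $\gamma_i$ vanishes nowhere. In that case

$$
(F_i)_{i<l}:H^l(\Omega)\to\bigoplus_{i<l}H^{l-i-1/2}(\Gamma)
$$

is bounded, has a bounded right inverse, and has kernel $H_0^l(\Omega)$.

For $F_i=\gamma_i$ this is the trace theorem [LM, Chapter 1, §§9 and 11]. The general case follows because $(F_i)$ is obtained from $(\gamma_i)$ by a triangular matrix of tangential operators with nowhere vanishing functions on the diagonal.

**(F3) Interior parametrix.** Let $A$ be elliptic of order $2q$ on an open set $O$. There is an operator $Q$, continuous from $H^s_{\rm comp}(O)$ to $H^{s+2q}_{\rm loc}(O)$ for all real $s$, such that $AQ-I$ has a $C^\infty$ kernel [H, §18.1].

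**(F4) The classical theory** [LM, Chapter 2, §§2 and 5]. The $2q$ operators $B_j^+,C_j^+$, suitably ordered, form a Dirichlet system. The spaces $N$ and $N^+$ are finite-dimensional. For each integer $k\ge2q$, the operator

$$
\mathcal A:H^k(\Omega)\to H^{k-2q}(\Omega)\oplus Y^k
$$

has kernel $N$, and its range is given by (3). The problem $(A^+,B^+)$ is also regular elliptic, and the corresponding statement holds for it with the two sides of (1) interchanged.

## 4. Two lemmas

The first lemma passes from power weights to general weights.

**Lemma 1.** *Let $G,G'\in\{\Omega,\Gamma\}$ and $d,d'\in\mathbb R$. Let $\alpha\in\mathrm{OR}$, $a<\sigma_0(\alpha)$ and $b>\sigma_1(\alpha)$. If a linear operator $T:H^{s+d}(G)\to H^{s+d'}(G')$ is bounded for $s=a$ and for $s=b$, then $T:H^{\alpha\rho^d}(G)\to H^{\alpha\rho^{d'}}(G')$ is bounded.*

*Proof.* First replace $G$ and $G'$ by Euclidean spaces. After composing $T$ with powers of $\langle D\rangle$, we may assume $d=d'=0$. For $i\ge0$, let $\Delta_i$ be the Fourier projection onto $\{2^i\le\langle\xi\rangle<2^{i+1}\}$. The $H^\alpha$ norm of $w$ is equivalent to the $\ell^2$ norm of the sequence $\alpha(2^i)\|\Delta_iw\|_{L_2}$. By hypothesis,

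$$
\|\Delta_iT\Delta_jw\|_{L_2}\lesssim2^{-s(i-j)}\|\Delta_jw\|_{L_2}\qquad(s=a,b).
$$

Choose $\varepsilon>0$ with $a+\varepsilon<\sigma_0(\alpha)$ and $b-\varepsilon>\sigma_1(\alpha)$. Take $s=b$ when $i\ge j$ and $s=a$ when $i<j$. Then $\alpha(2^i)/\alpha(2^j)\lesssim2^{s(i-j)-\varepsilon|i-j|}$. For $w\in H^\alpha$ the series $\sum_j\Delta_jw$ converges to $w$ in $H^a$, so

$$
\alpha(2^i)\|\Delta_iTw\|_{L_2}\lesssim\sum_j2^{-\varepsilon|i-j|}\,\alpha(2^j)\|\Delta_jw\|_{L_2}.
$$

Convolution with a summable sequence is bounded on $\ell^2$. This proves the Euclidean case.

To pass between $G$ and Euclidean space we use maps $e$ and $r$ that satisfy $re=I$ and are bounded in every Sobolev order.

- For $\Omega$, let $e=E$ and let $r$ be restriction.
- For $\Gamma$, let $eh=((\chi_ih)\circ\pi_i)_i$ and $r((w_i)_i)=\sum_i\psi_i\,(w_i\circ\pi_i^{-1})$, where $\psi_i\in C_0^\infty(\Gamma_i)$ equals $1$ near $\operatorname{supp}\chi_i$.

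By the Euclidean case, $er$ is bounded for every weight in OR. By the definition of the norms, $r$ is a quotient map for $\Omega$, and $e$ is an isometry for $\Gamma$. In either case it follows that both $e$ and $r$ are bounded for every weight. Let $e',r'$ be the corresponding maps for $G'$. Apply the Euclidean case to $e'Tr$ and write $T=r'(e'Tr)e$. ∎

Lemma 1 applies componentwise to the scale $Y^\alpha$. By density, its hypotheses need only be checked on smooth elements.

Next we name the classical solution operator. Let $\Pi$ be the $L_2(\Omega)$-orthogonal projection onto $N$, and let $(v_i)$ be an $L_2(\Omega)$-orthonormal basis of $N^+$. For smooth $(f,g)$ put

$$
\Lambda(f,g)=\sum_i\bigl[(f,v_i)+(g,C^+v_i)_\Gamma\bigr]v_i\in N^+.
$$

Condition (3) says that $\Lambda(f,g)=0$. Since $\Lambda(v,0)=v$ for $v\in N^+$, the pair $(f-\Lambda(f,g),g)$ always satisfies (3). By (F4), the problem with these data has a unique smooth solution orthogonal to $N$. Call it $R(f,g)$, and put $Kg=R(0,g)$. On smooth elements,

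$$
\mathcal AR(f,g)=(f-\Lambda(f,g),\,g),\qquad \Lambda\mathcal A=0,\qquad R\mathcal A=I-\Pi. \tag{4}
$$

By (F4) and the bounded inverse theorem,

$$
\|R(f,g)\|_k\lesssim\|f\|_{k-2q}+|g|_k\qquad\text{for integers }k\ge2q. \tag{5}
$$

**Lemma 2.** *Let $k\ge1$ be an integer. For smooth $u$ and $g$,*

$$
\text{(a)}\quad|Bu|_{-k}\lesssim\|u\|_{-k}+\|Au\|_0,\qquad\qquad\text{(b)}\quad\|Kg\|_{-k}\lesssim|g|_{-k}.
$$

*Proof.* The dual of $Y^{-k}$ is $Z=\bigoplus_jH^{k+m_j+1/2}(\Gamma)$. Since $\operatorname{ord}C_j^+=2q-1-m_j$, this is exactly the space into which $C^+$ maps $H^{k+2q}(\Omega)$. If $v\in H^{k+2q}(\Omega)$ and $B^+v=0$, then (1) becomes

$$
(Bu,C^+v)_\Gamma=(u,A^+v)-(Au,v). \tag{6}
$$

We prescribe $C^+v$ to prove (a), and $A^+v$ to prove (b).

(a) Since $A^+$ is elliptic, its coefficient of $\partial_\nu^{2q}$ vanishes nowhere on $\Gamma$. Hence $B^+$, $C^+$ and $\gamma_0A^+,\dots,\gamma_{k-1}A^+$ together form a Dirichlet system of $k+2q$ operators. Given $h\in Z$, (F2) provides $v$ with

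$$
B^+v=0,\qquad C^+v=h,\qquad\gamma_iA^+v=0\quad(i<k),\qquad\|v\|_{k+2q}\lesssim\|h\|_Z .
$$

Then $A^+v\in H_0^k(\Omega)$. By (6) and (F1),

$$
|(Bu,h)_\Gamma|\lesssim\bigl(\|u\|_{-k}+\|Au\|_0\bigr)\|h\|_Z .
$$

Taking the supremum over $\|h\|_Z\le1$ gives (a).

(b) Let $w\in H_0^k(\Omega)$. Since $w-\Pi w\perp N$, (F4) for the adjoint problem provides $v$ with

$$
A^+v=w-\Pi w,\qquad B^+v=0,\qquad v\perp N^+,\qquad\|v\|_{k+2q}\lesssim\|w\|_k .
$$

The function $u=Kg$ satisfies $u\perp N$, $Au\in N^+$ and $Bu=g$. So (6) reduces to $(Kg,w)=(g,C^+v)_\Gamma$. Therefore $|(Kg,w)|\lesssim|g|_{-k}\|w\|_k$, and (F1) gives (b). ∎

## 5. Proof of the theorem

Fix an integer $k\ge2q$ such that the indices $\sigma_0,\sigma_1$ of both $\alpha$ and $\beta$ lie in $(-k,k)$. Then $H^k(\Omega)\subset X$ continuously.

**Step 1: a splitting, and density.** Extend $A$ to an elliptic operator on a neighbourhood $O$ of $\overline\Omega$. Take $Q$ from (F3), take $\chi\in C_0^\infty(O)$ equal to $1$ on $\overline\Omega$, and set

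$$
Pf=(Q\chi Ef)|_\Omega,\qquad S=AP-I,\qquad J=I-PA .
$$

Then

$$
u=Ju+PAu,\qquad AP=I+S,\qquad AJ=-SA. \tag{7}
$$

For all real $s$ and $t$, the operators

$$
P:H^s(\Omega)\to H^{s+2q}(\Omega),\qquad J:H^s(\Omega)\to H^s(\Omega),\qquad S,\ SA:H^s(\Omega)\to H^t(\Omega)
$$

are bounded. In particular, they preserve smoothness. By Lemma 1, $J$ is bounded on $H^\alpha(\Omega)$, and $P$ is bounded from $H^\eta(\Omega)$ to $H^\beta(\Omega)\subset H^\alpha(\Omega)$. The last two identities in (7) now show that

$$
J:H^\alpha(\Omega)\to X\quad\text{and}\quad P:H^\eta(\Omega)\to X\quad\text{are bounded.} \tag{8}
$$

Given $u\in X$, choose smooth $u_l\to u$ in $H^\alpha(\Omega)$ and smooth $f_l\to Au$ in $H^\eta(\Omega)$. The smooth functions $Ju_l+Pf_l$ converge in $X$ to $Ju+PAu=u$. This proves density.

**Step 2: $\mathcal A$ is bounded.** Let $u$ be smooth. The trace theorem gives $|BJu|_k\lesssim\|u\|_k$. Lemma 2(a) and (7) give

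$$
|BJu|_{-k}\lesssim\|Ju\|_{-k}+\|SAu\|_0\lesssim\|u\|_{-k}.
$$

Hence $|BJu|_\alpha\lesssim\|u\|_\alpha$ by Lemma 1.

Since $\sigma_0(\beta)>m+1/2$, the trace theorem and Lemma 1 show that $B:H^\beta(\Omega)\to Y^\beta$ is bounded. Thus, for smooth $f$,

$$
|BPf|_\alpha\lesssim|BPf|_\beta\lesssim\|Pf\|_\beta\lesssim\|f\|_\eta. \tag{9}
$$

As $Bu=BJu+BPAu$, we obtain $|Bu|_\alpha\lesssim\|u\|_X$. Also $\|Au\|_\eta\le\|u\|_X$. By Step 1, $\mathcal A$ extends uniquely to a bounded operator $X\to H^\eta(\Omega)\oplus Y^\alpha$.

**Step 3: $R$ is bounded.** Let $f$ and $g$ be smooth. By (5) and Lemma 2(b), $\|Kg\|_s\lesssim|g|_s$ for $s=\pm k$. Lemma 1 gives $\|Kg\|_\alpha\lesssim|g|_\alpha$. Moreover, $AKg=-\sum_i(g,C^+v_i)_\Gamma\,v_i$, where the $v_i$ are fixed smooth functions. Hence

$$
\|Kg\|_X\lesssim|g|_\alpha .
$$

Apply $R$ to the identity $(f,g)=\mathcal APf-(Sf,0)+(0,g-BPf)$ and use (4):

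$$
R(f,g)=Pf-\Pi Pf-R(Sf,0)+K(g-BPf). \tag{10}
$$

We estimate the four terms in turn.

- By (8), $\|Pf\|_X\lesssim\|f\|_\eta$.
- Since $N$ is finite-dimensional and $\beta\gtrsim1$, we have $\|\Pi Pf\|_X\lesssim\|Pf\|_0\lesssim\|Pf\|_\beta\lesssim\|f\|_\eta$.
- By (5) and the embedding $H^k(\Omega)\subset X$, we have $\|R(Sf,0)\|_X\lesssim\|Sf\|_{k-2q}\lesssim\|f\|_\eta$.
- By (9) and the bound for $K$, we have $\|K(g-BPf)\|_X\lesssim|g|_\alpha+\|f\|_\eta$.

So $R$ extends to a bounded operator $H^\eta(\Omega)\oplus Y^\alpha\to X$.

**Step 4: kernel, range and index.** On smooth elements, (4) gives $\Pi=I-R\mathcal A$ and $\Lambda(f,g)=f-AR(f,g)$. Finite-dimensional subspaces are closed, so Steps 1–3 show that these maps extend to bounded operators

$$
\Pi:X\to N,\qquad\Lambda:H^\eta(\Omega)\oplus Y^\alpha\to N^+ .
$$

Taking $g=0$ shows that each functional $f\mapsto(f,v_i)$ extends continuously to $H^\eta(\Omega)$. By density, the formula defining $\Lambda$ and the three identities (4) remain valid on the whole spaces.

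If $u\in X$ and $\mathcal Au=0$, then $u=\Pi u\in N$. Conversely, $N\subset\ker\mathcal A$. So the kernel is $N$.

The range of $\mathcal A$ lies in $\ker\Lambda$, because $\Lambda\mathcal A=0$. If $\Lambda(f,g)=0$, then $(f,g)=\mathcal AR(f,g)$. So the range equals $\ker\Lambda$, which is the closed subspace defined by (3).

Finally, $\Lambda$ maps onto $N^+$, because $\Lambda(v,0)=v$ for $v\in N^+$. The range of $\mathcal A$ therefore has codimension $\dim N^+$, and $\mathcal A$ is Fredholm of index $\dim N-\dim N^+$. ∎
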